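\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\QED}{\mbox{}\hfill\rule{5.6pt}{6pt}\par\medskip}
\newenvironment{Proof}{\noindent{\bfseries Proof. }}{\QED}
\newenvironment{ProofOf}[1]{\noindent{\bfseries Proof of #1. }}{\QED}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}

\title{Particles coupled to a vibrating medium:\\
short proofs of well-posedness and of the Vlasov--Poisson limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Bi\`evre, Goudon and Vavasseur proved that the Vlasov--Wave system for particles in a medium of transverse membranes is well posed, and that it yields the attractive Vlasov--Poisson system at large wave speed. We give short, self-contained proofs of these results. Existence follows from Schauder's theorem, applied directly to integrable data. The limit follows from the energy bound and an elementary averaging lemma, with no dispersive estimate.
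\end{abstract}

{\small
\noindent{\bf Keywords.} Vlasov--Wave system. Vlasov--Poisson system. Velocity averaging.

\noindent{\bf Math.~Subject Classification.} 82C70, 35Q83, 70F45.}

\section{Introduction}

Bruneau and De Bi\`evre \cite{BdB} proposed a Hamiltonian model of friction in which a particle moving in $\R^d$ gives up energy to a family of $n$-dimensional membranes, one attached to each point of space. Its kinetic version is due to De Bi\`evre, Goudon and Vavasseur \cite{BGV}. The particles have a phase space density $f(t,x,v)$, which solves
\begin{equation}\label{kin}
\partial_t f+v\cdot\nabla_x f-\nabla_x(V+\Phi)\cdot\nabla_v f=0,\qquad t\geq0,\ x,v\in\R^d,
\end{equation}
where $V$ is an external potential. The membranes have a displacement $\Psi(t,x,y)$, $y\in\R^n$, which is coupled to $\rho=\int f\ud v$ by two form functions $\sigma_1(x)$ and $\sigma_2(y)$:
\begin{equation}\label{wave}
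(\partial_t^2-c^2\Delta_y)\Psi=-\sigma_2\,(\sigma_1*\rho),\qquad
\Phi=\sigma_1*\int_{\R^n}\sigma_2\Psi\ud y .
\end{equation}
All convolutions are in $x$. The initial conditions are
\begin{equation}\label{CI}
(f,\Psi,\partial_t\Psi)\big|_{t=0}=(f_0,\Psi_0,\Psi_1).
\end{equation}

Later work has dealt with the mean-field limit \cite{GV}, with relaxation under a Fokker--Planck operator \cite{AGV}, and with the large time behavior of the kinetic and particle systems \cite{Va,GMOR}. The Cauchy problem is revisited in \cite{Va} for measure data and $V\geq0$, using the same dual norm as in \cite{BGV}.

The paper \cite{BGV} has three theorems. One gives well-posedness. The other two identify the limit of large wave speed, as a Vlasov equation with a smooth kernel or as the attractive Vlasov--Poisson system. We prove all three, with two changes of method.

For well-posedness, \cite{BGV} uses a contraction in the dual of $W^{1,\infty}$. General integrable data are then reached by truncation, compactness in the space of measures, tightness, and two successive improvements of the convergence. We use instead that the possible forces form a relatively compact family, and that the solution of the linear Liouville equation depends continuously on the force, in $L^1$. Schauder's theorem then gives existence for all integrable data at once. Uniqueness takes one Gr\"onwall inequality, and continuity follows from compactness and uniqueness.

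For the limits, \cite{BGV} splits the wave into a free part, controlled by Strichartz estimates, and a retarded part, controlled by the decay of a memory kernel. The Poisson case needs a second argument, with further decompositions of the singular potential. We do not split the wave. The energy bounds the force in $L^2$, and its weak limit can be read off the wave equation. Weak convergence is enough, because velocity averages of $f$ converge strongly. Both theorems thus come from a single proposition.

The tools are classical. The comparison of characteristics goes back to Braun and Hepp \cite{BH} and Dobrushin \cite{Dob}. Velocity averaging comes from \cite{GLPS}. Pairing it with a weakly convergent $L^2$ field is the idea of DiPerna and Lions \cite{DL} for the Vlasov--Maxwell system; see Bostan \cite{Bos} for the large light speed limit of weak solutions. We prove the averaging lemma we need, by the resolvent device found in \cite{PS,Bou}. Averaging is mentioned in \cite{BGV} as a way to strengthen a convergence, but it is not used there. From \cite{BGV} we keep the reduced equation \eqref{red}, the form of the uniqueness condition, the energy identity, and the interpolation that controls the attractive energy; each proof is included. Beyond basic real and Fourier analysis, we quote only the Schauder--Tychonoff theorem and Sobolev's inequality in $\R^3$.

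Section~\ref{s:prelim} lists the hypotheses and eliminates $\Psi$. Well-posedness is proved in Section~\ref{s:cauchy}, and the two limits in Section~\ref{s:limit}. The three theorems carry the same numbers as in the arXiv version of \cite{BGV}.

\section{Preliminary discussion}\label{s:prelim}

We work under the following hypotheses:
\begin{gather}
\sigma_1\in C_c^\infty(\R^d)\text{ and }\sigma_2\in C_c^\infty(\R^n)\text{ are non negative and radial},\tag{\textbf{H1}}\label{H1}\\
V\in W^{2,\infty}_{\rm loc}(\R^d),\qquad V(x)\geq-C_V(1+|x|^2)\text{ for some }C_V\geq0,\tag{\textbf{H2}}\label{H2}\\
\Psi_0,\Psi_1\in L^2(\R^d\times\R^n),\tag{\textbf{H3}}\label{H3}\\
f_0\in L^1(\R^{2d}),\qquad f_0\geq0.\tag{\textbf{H4}}\label{H4}
\end{gather}
We write $z=(x,v)$, $\|\cdot\|_q$ for the $L^q$ norm, $\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\ud x$, and
\[
\mathcal X_T=C([0,T];L^1(\R^{2d})),\qquad \mathcal P_T=C([0,T];W^{2,\infty}(\R^d)).
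\]

Let $S(t)=\sin(ct\sqrt{-\Delta_y})/(c\sqrt{-\Delta_y})$, so that $\|S(t)\|\leq t$ and $\|S'(t)\|\leq1$ on $L^2$. For $f\in\mathcal X_T$, the wave equation has a unique solution in $C([0,T];L^2)$ with the data \eqref{CI}, namely
\begin{equation}\label{duh}
\Psi(t)=S'(t)\Psi_0+S(t)\Psi_1-\int_0^t(\sigma_1*\rho)(s)\,S(t-s)\sigma_2\ud s .
\end{equation}
Hence $\Phi=\Phi_0-\mathcal Lf$, where
\[
\Phi_0(t)=\sigma_1*\int_{\R^n}\sigma_2\big(S'(t)\Psi_0+S(t)\Psi_1\big)\ud y,\qquad
\mathcal Lf(t)=\int_0^tp(t-s)\,\Sigma*\rho(s)\ud s,
\]
with $\Sigma=\sigma_1*\sigma_1$ and $p(t)=\int\sigma_2\,S(t)\sigma_2\ud y$. So \eqref{kin}--\eqref{CI} is equivalent to \eqref{duh} together with
\begin{equation}\label{red}
\partial_tf+v\cdot\nabla_xf+(F[f]-\nabla V)\cdot\nabla_vf=0,\quad f(0)=f_0,\qquad
F[f]=-\nabla_x(\Phi_0-\mathcal Lf).
\end{equation}

\begin{lemma}[Bounds on the potential]\label{l:pot}
For every $T<\infty$ and $f\in\mathcal X_T$,
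\begin{align*}
\|\Phi_0\|_{\mathcal P_T}&\leq C_T\|\sigma_1\|_{H^2}\|\sigma_2\|_2\big(\|\Psi_0\|_2+\|\Psi_1\|_2\big),\\
\|\mathcal Lf\|_{\mathcal P_T}+\|\partial_t\mathcal Lf\|_{\mathcal P_T}&\leq C_T\|\sigma_1\|_{H^2}^2\|\sigma_2\|_2^2\,\|f\|_{\mathcal X_T}.
\end{align*}
\end{lemma}

\begin{Proof}
Put the $x$-derivatives on $\sigma_1$ and use the Cauchy--Schwarz inequality. For $\mathcal L$, use also $p(0)=0$ and $|p'|\leq\|\sigma_2\|_2^2$.
\end{Proof}

\section{Existence of solutions}\label{s:cauchy}

Fix $T$. Let $\mathcal F_N$ be the set of continuous fields $F:[0,T]\times\R^d\to\R^d$ that are bounded by $N$ and $N$-Lipschitz in $x$. For such a field, the characteristics solve
\begin{equation}\label{char}
\ddot X=-\nabla V(X)+F(t,X).
\end{equation}
We denote by $Z^F(t,s,z)$ the value at time $t$ of the trajectory $Z=(X,\dot X)$ with $Z(s)=z$, and by $X^F(t,s,z)$ its first component. Set $\ell(R)=\|\nabla^2V\|_{L^\infty(B(0,R))}$.

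\begin{lemma}[Characteristics]\label{l:char}
Assume \eqref{H2} and let $F,\tilde F\in\mathcal F_N$.
\begin{itemize}
\item[a)] $Z^F$ is defined and locally Lipschitz on $[0,T]^2\times\R^{2d}$. It is bounded on bounded sets, uniformly in $F\in\mathcal F_N$.
\item[b)] Let $Z,\tilde Z$ be trajectories for $F,\tilde F$ with $Z(s)=\tilde Z(s)$. If $|X(\tau)|,|\tilde X(\tau)|\leq r(\tau)$ on $[0,T]$, with $r$ measurable, then
\[
|Z(t)-\tilde Z(t)|\leq\exp\Big((1+N)T+\int_0^T\ell(r(\tau))\ud\tau\Big)\,
\Big|\int_s^t|F-\tilde F|(\tau,\tilde X(\tau))\ud\tau\Big|.
\]
\end{itemize}
\end{lemma}

The proof is at the end of the section. By Lemmas~\ref{l:pot} and \ref{l:char}-a), for each $R_0>0$ the radius
\[
r(t,z)=\sup\big\{|X^{F[g]}(t,0,z)|:\ \|g\|_{\mathcal X_T}\leq R_0\big\}
\]
is locally bounded. It is lower semicontinuous, hence measurable.

\begin{defin}\label{d:E}
$E_{R_0,T}$ is the set of $f_0\geq0$ such that $\|f_0\|_1\leq R_0$ and
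\[
\mathscr K(f_0)=\int_{\R^{2d}}f_0(z)\exp\Big(\int_0^T\ell(r(t,z))\ud t\Big)\ud z<\infty .
\]
\end{defin}

\begin{theo}\label{th1}
Assume \eqref{H1}--\eqref{H4}.
\begin{itemize}
\item[i)] Problem \eqref{red} has a weak solution $f\in C([0,\infty);L^1(\R^{2d}))$.
\item[ii)] If $f_0\in E_{R_0,T}$, it has only one weak solution in $\mathcal X_T$.
\item[iii)] Let $f_0\in E_{R_0,T}$. Suppose that $f_{0,k}\to f_0$ in $L^1$, that $\Phi_{0,k}\to\Phi_0$ in $\mathcal P_T$, and that $\mathcal L_k\to\mathcal L$ in the norm of operators from $\mathcal X_T$ to $\mathcal P_T$. If $f_k\in\mathcal X_T$ solves \eqref{red} with the data $(\mathcal L_k,\Phi_{0,k},f_{0,k})$, then $f_k\to f$ in $\mathcal X_T$.
\end{itemize}
\end{theo}

\begin{coro}\label{cor1}
Assume \eqref{H1}--\eqref{H4}. Then \eqref{kin}--\eqref{CI} has a weak solution $(f,\Psi)\in C([0,\infty);L^1\times L^2)$. If $f_0\in E_{R_0,T}$, it is unique on $[0,T]$, and it depends continuously on $(\sigma_1,\sigma_2,\Psi_0,\Psi_1,f_0)\in H^2\times L^2\times L^2\times L^2\times L^1$. If $\nabla_y\Psi_0\in L^2$ and $(\frac12|v|^2+V)f_0\in L^1$, every such solution conserves the energy
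\[
\frac12\|\partial_t\Psi\|_2^2+\frac{c^2}2\|\nabla_y\Psi\|_2^2+\int_{\R^{2d}}\Big(\frac{|v|^2}2+V+\Phi\Big)f\ud z .
\]
\end{coro}

\begin{rmk}
Theorem~\ref{th1} contains the statement in \cite{BGV}. There, $E_{R_0,T}$ is defined by the same integral, with an a priori upper bound for the above characteristics in place of $r$. That class is therefore contained in ours. Continuity is asserted there for stronger topologies than those in iii). In particular, the operator norm used there dominates ours, since $\|g\|_{(W^{1,\infty})'}\leq\|g\|_1$.
\end{rmk}

The proof rests on the linear equation
\begin{equation}\label{liou}
\partial_tf+v\cdot\nabla_xf+(F-\nabla V)\cdot\nabla_vf=0,\qquad f(0)=f_0 .
\end{equation}

\begin{lemma}[The Liouville equation]\label{l:lin}
For $F\in\mathcal F_N$, the flow preserves Lebesgue measure. For $f_0\in L^1$, the unique weak solution of \eqref{liou} in $\mathcal X_T$ is
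\[
\Lambda(F,f_0)(t)=f_0\circ Z^F(0,t,\cdot).
\]
In particular, the sign and the Lebesgue norms of $f_0$ are preserved. If $F_k\in\mathcal F_N$ converges locally uniformly to $F$ and $f_{0,k}\to f_0$ in $L^1$, then $\Lambda(F_k,f_{0,k})\to\Lambda(F,f_0)$ in $\mathcal X_T$.
\end{lemma}

\begin{Proof}
Let $f\in C([0,T];L^1_{\rm loc})$ be a weak solution. This means that for $t\leq T$ and smooth compactly supported $\chi$,
\[
\int f(t)\chi(t)\ud z-\int f_0\chi(0)\ud z=\int_0^t\!\!\int f\,\big(\partial_s\chi+v\cdot\nabla_x\chi+(F-\nabla V)\cdot\nabla_v\chi\big)\ud z\ud s .
\]
By mollification and dominated convergence, $\chi$ may be any compactly supported Lipschitz function on $[0,t]\times\R^{2d}$. By Lemma~\ref{l:char}-a), we may take $\chi(s,z)=\zeta(Z^F(t,s,z))$ with $\zeta\in C_c^\infty$. This function is constant along trajectories, so the right hand side vanishes and
\[
\int f(t)\,\zeta\ud z=\int f_0(z)\,\zeta(Z^F(t,0,z))\ud z .
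\]
For the solution $f\equiv1$, this says that the flow preserves Lebesgue measure. For a general solution it then gives $f=\Lambda(F,f_0)$. Conversely, $\Lambda(F,f_0)$ satisfies the weak formulation, as one sees by differentiating $t\mapsto\int f_0(z)\chi(t,Z^F(t,0,z))\ud z$.

It remains to prove continuity in $t$ and in $(F,f_0)$. The maps $f_0\mapsto\Lambda(F,f_0)(t)$ are linear isometries of $L^1$, so by density we may assume that $f_{0,k}=f_0\in C_c$. By Lemma~\ref{l:char}-a), all the solutions are then supported in one ball $B$, and the trajectories that meet $B$ stay in a larger ball. By Lemma~\ref{l:char}-b), $Z^{F_k}(0,t,z)\to Z^F(0,t,z)$ uniformly on $[0,T]\times B$. Both continuity claims now follow from the uniform continuity of $f_0$.
\end{Proof}

\begin{ProofOf}{Theorem \ref{th1}}
By Lemma~\ref{l:lin}, $f$ solves \eqref{red} if and only if $f=\Lambda(F[f],f_0)$. Lemma~\ref{l:pot} bounds both $\partial_t\nabla\mathcal Lg$ and $\nabla^2\mathcal Lg$, so Ascoli's theorem gives the following property:
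\begin{itemize}
\item[$(\ast)$] If $(g_k)$ is bounded in $\mathcal X_T$, the fields $F[g_k]$ lie in one set $\mathcal F_N$, and a subsequence converges locally uniformly to an element of $\mathcal F_N$.
\end{itemize}

\noindent{\it Step 1. Existence.}
We use the Schauder--Tychonoff theorem: a continuous map of a nonempty closed convex subset of a Fr\'echet space into itself, with relatively compact range, has a fixed point \cite[Theorems 3.20 and 5.28]{Ru}. Take the space $C([0,\infty);L^1)$, with uniform convergence on bounded intervals. The map $g\mapsto\Lambda(F[g],f_0)$ sends the set $\{g:\sup_t\|g(t)\|_1\leq\|f_0\|_1\}$ into itself. It is continuous by Lemmas~\ref{l:pot} and \ref{l:lin}. Its range is relatively compact by $(\ast)$, a diagonal extraction in $T$, and Lemma~\ref{l:lin}. This proves i).

\medskip\noindent{\it Step 2. Uniqueness.}
Let $f,\tilde f\in\mathcal X_T$ be two solutions, and let $X(t,z),\tilde X(t,z)$ be their characteristics issued from $z$ at time $0$. Both solutions have norm $\|f_0\|_1\leq R_0$, so $|X|,|\tilde X|\leq r$. Put $e(t)=\|F[f](t)-F[\tilde f](t)\|_\infty$. Lemma~\ref{l:char}-b) gives
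\[
\int|X-\tilde X|(s,z)\,f_0(z)\ud z\leq C\mathscr K(f_0)\int_0^se(\tau)\ud\tau .
\]
On the other hand,
\[
(F[f]-F[\tilde f])(t,x)=\int_0^tp(t-s)\int\big[\nabla\Sigma(x-X(s,z))-\nabla\Sigma(x-\tilde X(s,z))\big]f_0(z)\ud z\ud s .
\]
Since $\nabla\Sigma$ is Lipschitz, $e(t)\leq C'\mathscr K(f_0)\int_0^te(\tau)\ud\tau$ on $[0,T]$. Gr\"onwall's lemma gives $e=0$, and therefore $f=\tilde f$.

\medskip\noindent{\it Step 3. Continuity.}
We have $f_k=\Lambda(F_k,f_{0,k})$ with $F_k=-\nabla(\Phi_{0,k}-\mathcal L_kf_k)$. Thus $(f_k)$ is bounded in $\mathcal X_T$, and $F_k-F[f_k]\to0$ in $C([0,T];W^{1,\infty})$. By $(\ast)$, every subsequence has a further subsequence along which $F_k$ converges locally uniformly to some $F$, within one set $\mathcal F_N$. Along it, Lemma~\ref{l:lin} gives $f_k\to g=\Lambda(F,f_0)$ in $\mathcal X_T$. Then $F[f_k]\to F[g]$, so $F=F[g]$ and $g$ solves \eqref{red}. By Step 2, $g=f$. Hence the whole sequence converges to $f$.
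\end{ProofOf}

\begin{ProofOf}{Lemma \ref{l:char}}
Let $H(z)=\frac12|v|^2+V(x)+(C_V+1)(1+|x|^2)$, so that $H\geq1+|x|^2+\frac12|v|^2$. Along \eqref{char},
\[
|\dot H|=|F\cdot\dot X+2(C_V+1)X\cdot\dot X|\leq(N+2C_V+2)H .
\]
This bounds the trajectories forward and backward in time, and a) follows from the Cauchy--Lipschitz theorem. For b), apply Gr\"onwall's lemma to
\[
\Big|\frac{\mathrm d}{\mathrm d\tau}(Z-\tilde Z)\Big|\leq\big(1+N+\ell(r(\tau))\big)|Z-\tilde Z|+|F-\tilde F|(\tau,\tilde X(\tau)).
\]
\end{ProofOf}

\begin{ProofOf}{Corollary \ref{cor1}}
Existence, uniqueness and continuity follow from Theorem~\ref{th1} and \eqref{duh}. Indeed, $\Phi_0$, $\mathcal L$ and $\Psi$ are sums of multilinear expressions in the data and $f$, and these are bounded in the stated norms by Lemma~\ref{l:pot} and \eqref{duh}.

If $\nabla_y\Psi_0\in L^2$, then \eqref{duh} shows that $\partial_t\Psi,\nabla_y\Psi\in C([0,T];L^2)$. So $\partial_t\Phi$ is bounded and continuous. After a Fourier transform in $y$, the wave equation is an ordinary differential equation in $t$, and its energy identity gives
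\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac12\|\partial_t\Psi\|_2^2+\frac{c^2}2\|\nabla_y\Psi\|_2^2\Big)=-\iint\sigma_2\,(\sigma_1*\rho)\,\partial_t\Psi\ud y\ud x=-\int\rho\,\partial_t\Phi\ud x ,
\]
because $\sigma_1$ is even. Along a characteristic, $\frac12|\dot X|^2+V(X)+\Phi(t,X)$ has derivative $(\partial_t\Phi)(t,X)$. Integrating in time and against $f_0$, we find that the particle energy has derivative $\int\rho\,\partial_t\Phi\ud x$. The two contributions cancel.
\end{ProofOf}

\section{Large wave speed asymptotics}\label{s:limit}

We now let $\eps\to0$, along any sequence, in the rescaled system
\begin{equation}\label{resc}
\left\{\begin{array}{l}
\partial_tf_\eps+v\cdot\nabla_xf_\eps-\nabla_x(V+\Phi_\eps)\cdot\nabla_vf_\eps=0,\\[.15cm]
(\eps\partial_t^2-\Delta_y)\Psi_\eps=-\sigma_2\,g_\eps,\qquad g_\eps=\sigma_{1,\eps}*\rho_\eps,\\[.15cm]
\Phi_\eps=\sigma_{1,\eps}*u_\eps,\qquad u_\eps=\int_{\R^n}\sigma_2\Psi_\eps\ud y ,
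\end{array}\right.
\end{equation}
with data $(f_{0,\eps},\Psi_{0,\eps},\Psi_{1,\eps})$. This is \eqref{kin}--\eqref{wave} for $(f_\eps,\sqrt\eps\,\Psi_\eps)$, with $c=1/\sqrt\eps$ and form functions $\sigma_{1,\eps}$ and $\sigma_2/\sqrt\eps$. Below, $(f_\eps,\Psi_\eps)$ is any weak solution in $C([0,\infty);L^1\times L^2)$. One exists by Corollary~\ref{cor1}.

\subsection{Statements of the results}

The functions $\sigma_{1,\eps}$ and $\sigma_2$ satisfy \eqref{H1}. We also assume
\begin{gather}
V\in W^{2,\infty}_{\rm loc}(\R^d),\qquad V\geq0,\tag{\textbf{H5}}\label{H5}\\
f_{0,\eps}\geq0\text{ is bounded in }L^1\cap L^\infty(\R^{2d}),\qquad\Psi_{0,\eps},\Psi_{1,\eps}\in L^2(\R^d\times\R^n),\tag{\textbf{H6}}\label{H6}\\
\frac\eps2\|\Psi_{1,\eps}\|_2^2+\frac12\|\nabla_y\Psi_{0,\eps}\|_2^2+\int\Big(\frac{|v|^2}2+V+|\Phi_\eps(0)|\Big)f_{0,\eps}\ud z\leq\bar{\mathcal E}_0<\infty .\tag{\textbf{H7}}\label{H7}
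\end{gather}
For $n\geq3$, the constant
\[
\kappa=\frac1{(2\pi)^n}\int_{\R^n}\frac{|\widehat\sigma_2(\eta)|^2}{|\eta|^2}\ud\eta
\]
is finite. The limit equation is, in the sense of distributions,
\begin{equation}\label{lim}
\partial_tf+v\cdot\nabla_xf-\nabla_x(V+\bar\Phi)\cdot\nabla_vf=0,\qquad f(0)=f_0 .
\end{equation}

\begin{theo}\label{cv1}
Let $n\geq3$ and $\sigma_{1,\eps}=\sigma_1$. Assume \eqref{H1} and \eqref{H5}--\eqref{H7}. Then a subsequence of $f_\eps$ converges in $C([0,T];L^p(\R^{2d})\text{-weak})$, for all $T<\infty$ and $1<p<\infty$, to a solution of \eqref{lim} with $\bar\Phi=-\kappa\,\Sigma*\rho$. Here $f_0$ is the weak $L^p$ limit of $f_{0,\eps}$. The same holds for $p=1$ when $f_0$ is also the weak $L^1$ limit of $f_{0,\eps}$.
\end{theo}

For the Poisson limit, take $d=3$ and radial functions $\theta,\delta\in C_c^\infty(\R^3;[0,1])$ such that $\theta=1$ for $|x|\leq1$, $\theta=0$ for $|x|\geq2$, and $\int\delta=1$. As in \cite{BGV}, put $\delta_\eps=\eps^{-3/2}\delta(\cdot/\sqrt\eps)$ and
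\begin{equation}\label{sig}
\sigma_{1,\eps}=C_3\,\delta_\eps*\frac{\theta(\sqrt\eps\,\cdot)}{|\cdot|^2},\qquad
C_3=\Big(4\pi\int_{\R^3}\frac{\mathrm dx}{|x|^2|e_1-x|^2}\Big)^{-1/2}.
\end{equation}

\begin{theo}\label{cv2}
Let $d=3$, $n\geq3$, and let $\sigma_{1,\eps}$ be given by \eqref{sig}. Assume \eqref{H1} and \eqref{H5}--\eqref{H7}. Then a subsequence of $f_\eps$ converges in $C([0,T];L^p(\R^6)\text{-weak})$, for all $T<\infty$ and $1<p<\infty$, to a solution of the attractive Vlasov--Poisson system, that is, of \eqref{lim} with
\[
\bar\Phi=-\frac\kappa{4\pi|\cdot|}*\rho,\qquad\Delta\bar\Phi=\kappa\rho .
\]
Here $f_0$ is the weak $L^p$ limit of $f_{0,\eps}$.
\end{theo}

\begin{rmk}
Theorem 4.1 of \cite{BGV} lists $p=1$ with the other exponents, and calls $f_0$ the weak $L^p$ limit of the data. For $p=1$, such a limit need not exist along any subsequence: take $V=0$, $\Psi_{0,\eps}=\Psi_{1,\eps}=0$ and $f_{0,\eps}=h(x-e_1/\eps,v)$, with $h\geq0$ a nonzero test function. Its existence is necessary for the conclusion at $t=0$, so we have made this condition explicit.
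\end{rmk}

\subsection{A convergence criterion}

Write $K_\eps(t)=\int|v|^2f_\eps(t)\ud z$ and $m_\eps=\widehat\sigma_{1,\eps}$. Constants $C$ are independent of $\eps$ and $t$. The bounds in \eqref{H6} hold at all times, by Lemma~\ref{l:lin}.

\begin{prop}\label{p:main}
Let $n\geq3$ and assume \eqref{H1} and \eqref{H5}--\eqref{H7}. Suppose that
\begin{gather}
|\xi|\,|m_\eps(\xi)|\leq C\quad\text{and}\quad m_\eps(\xi)\to m(\xi)\quad\text{for all }\xi\neq0,\label{A}\\
\|g_\eps(t)\|_2^2\leq C\big(1+K_\eps(t)^{1/2}\big).\label{B}
\end{gather}
Then $K_\eps\leq C$, and a subsequence of $f_\eps$ converges in $C([0,T];L^p\text{-weak})$, for all $T<\infty$ and $1<p<\infty$. The limit $f\in L^\infty(0,\infty;L^1\cap L^\infty)$ solves
\[
\partial_tf+v\cdot\nabla_xf-(\nabla V+G)\cdot\nabla_vf=0,
\]
where $G\in L^\infty(0,\infty;L^2(\R^d))$ is given by $\widehat G=-i\kappa\,\xi\,m^2\,\widehat\rho$.
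\end{prop}

We need the following form of the averaging lemma of \cite{DL}.

\begin{lemma}[Velocity averaging]\label{l:av}
Let $h,b_0,b_1\in L^2(\R_t\times\R^{2d})$, with $b_1$ vector valued, vanish for $|v|>R$. Suppose that $(\partial_t+v\cdot\nabla_x)h=b_0+\nabla_v\cdot b_1$. Then $a=\int h\ud v$ satisfies
\[
\int_\R\int_{|\xi|\geq1}|\xi|^{1/2}|\widehat a(t,\xi)|^2\ud\xi\ud t\leq C_R\big(\|h\|_2^2+\|b_0\|_2^2+\|b_1\|_2^2\big).
\]
\end{lemma}

\begin{Proof}
Let a tilde denote the Fourier transform in $(t,x)$. For $|\xi|\geq1$, put $\lambda=|\xi|^{1/2}$ and $\omega=\tau+v\cdot\xi$. For almost every $(\tau,\xi)$,
\[
(\lambda+i\omega)\tilde h=\lambda\tilde h+\tilde b_0+\nabla_v\cdot\tilde b_1
\]
as compactly supported distributions in $v$. Test against $(\lambda+i\omega)^{-1}$. Since $\lambda\geq1$ and $|\xi|\leq\lambda|\lambda+i\omega|$,
\[
|\tilde a|=\Big|\int\Big(\frac{\lambda\tilde h+\tilde b_0}{\lambda+i\omega}+\frac{i\xi\cdot\tilde b_1}{(\lambda+i\omega)^2}\Big)\ud v\Big|
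\leq\int_{|v|\leq R}\frac\lambda{|\lambda+i\omega|}\big(|\tilde h|+|\tilde b_0|+|\tilde b_1|\big)\ud v .
\]
Integrating first in the direction of $\xi$, we get
\[
\int_{|v|\leq R}\frac{\lambda^2}{\lambda^2+\omega^2}\ud v\leq(2R)^{d-1}\frac{\pi\lambda}{|\xi|}=(2R)^{d-1}\pi|\xi|^{-1/2}.
\]
The Cauchy--Schwarz inequality and Plancherel's theorem conclude the proof.
\end{Proof}

\begin{ProofOf}{Proposition \ref{p:main}}

\noindent{\it Step 1. Uniform estimates.}
Let $\mathcal F_y$ be the Fourier transform in $y$, and put $w_\eps=|\eta|\,\mathcal F_y\Psi_\eps$. By Plancherel's theorem,
\begin{equation}\label{uw}
u_\eps=\frac1{(2\pi)^n}\int w_\eps\,\frac{\overline{\widehat\sigma_2(\eta)}}{|\eta|}\ud\eta,\qquad\text{so that}\qquad\|u_\eps\|_2\leq\sqrt\kappa\,\|\nabla_y\Psi_\eps\|_2 .
\end{equation}
The coupling energy therefore satisfies
\[
\int\rho_\eps\Phi_\eps\ud x=\int g_\eps u_\eps\ud x\geq-\kappa\|g_\eps\|_2^2-\frac14\|\nabla_y\Psi_\eps\|_2^2 .
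\]
By Corollary~\ref{cor1} the energy is conserved. Since $V\geq0$ and $\Phi_\eps(t)$ is a bounded function, $K_\eps(t)$ is finite, and \eqref{B} gives
\[
\frac12K_\eps+\frac\eps2\|\partial_t\Psi_\eps\|_2^2+\frac14\|\nabla_y\Psi_\eps\|_2^2\leq\bar{\mathcal E}_0+\kappa\|g_\eps\|_2^2\leq C\big(1+K_\eps^{1/2}\big).
\]
Hence $K_\eps\leq C$. Moreover, $\|\nabla\Phi_\eps\|_2\leq C\|u_\eps\|_2$ by \eqref{A}. Thus
\begin{equation}\label{bounds}
\sqrt\eps\,\partial_t\Psi_\eps,\quad w_\eps,\quad g_\eps,\quad u_\eps,\quad\nabla\Phi_\eps\qquad\text{are bounded in }L^\infty(0,\infty;L^2).
\end{equation}

\noindent{\it Step 2. Weak limits.}
For $\zeta\in C_c^\infty(\R^{2d})$, the functions $t\mapsto\int f_\eps\zeta\ud z$ are uniformly Lipschitz, by the kinetic equation, \eqref{bounds} and the $L^\infty$ bound on $f_\eps$. Ascoli's theorem, a diagonal extraction and density give a subsequence such that $f_\eps\to f$ in $C([0,T];L^p\text{-weak})$, for all $T$ and $1<p<\infty$. The limit is non negative and inherits the bounds on the mass, the supremum and the kinetic energy.

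The mass in $\{|v|>R\}$ is at most $C/R^2$, so $\rho_\eps(t)\to\rho(t)$ against continuous functions of $x$ that vanish at infinity. Consequently $\widehat\rho_\eps\to\widehat\rho$ in $L^\infty((0,\infty)\times\R^d)$ weak-$\star$. Extracting again, we may assume that $w_\eps,g_\eps,u_\eps,\nabla\Phi_\eps$ have weak-$\star$ limits $w,g,u,G$ in $L^\infty(0,\infty;L^2)$.

\medskip\noindent{\it Step 3. The limit of the force.}
The wave equation reads
\[
\sqrt\eps\,\partial_t\big(\sqrt\eps\,\partial_t\mathcal F_y\Psi_\eps\big)+|\eta|\,w_\eps=-\widehat\sigma_2\,g_\eps .
\]
By \eqref{bounds}, the first term tends to $0$ in the sense of distributions. So $|\eta|w=-\widehat\sigma_2\,g$, and \eqref{uw} gives $u=-\kappa g$.

Next, $\widehat g_\eps=m_\eps\widehat\rho_\eps$ and $\widehat{\nabla\Phi_\eps}=i\xi\,m_\eps\widehat u_\eps$. By \eqref{A} and dominated convergence, $m_\eps\to m$ strongly in $L^2_{\rm loc}(\R^d\setminus\{0\})$. Hence $\widehat g=m\widehat\rho$ and $\widehat G=i\xi\,m\,\widehat u=-i\kappa\,\xi\,m^2\widehat\rho$ almost everywhere.

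\medskip\noindent{\it Step 4. The nonlinear term.}
Let $\phi\in C_c^\infty((0,\infty)\times\R^{2d})$, and set $a_\eps=\int\phi f_\eps\ud v$ and $a=\int\phi f\ud v$. With $U_\eps=\nabla_x(V+\Phi_\eps)$, the function $h=\phi f_\eps$ satisfies the equation of Lemma~\ref{l:av} with
\[
b_0=f_\eps\,(\partial_t\phi+v\cdot\nabla_x\phi-U_\eps\cdot\nabla_v\phi),\qquad b_1=\phi f_\eps U_\eps .
\]
These three functions are bounded in $L^2$, by \eqref{bounds} and the $L^\infty$ bound on $f_\eps$. Therefore, for $A\geq1$,
\[
\iint_{|\xi|\geq A}|\widehat a_\eps|^2\ud\xi\ud t\leq C_\phi\,A^{-1/2}.
\]
By Step 2, $\widehat a_\eps(t,\xi)=\int e^{-ix\cdot\xi}\phi f_\eps(t)\ud z$ converges pointwise and boundedly to $\widehat a(t,\xi)$. So $\widehat a$ obeys the same tail bound, by Fatou's lemma, and $\widehat a_\eps\to\widehat a$ in $L^2(\{|\xi|\leq A\})$. It follows that $a_\eps\to a$ strongly in $L^2((0,\infty)\times\R^d)$.

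Since $\nabla\Phi_\eps\to G$ weakly, we obtain
\[
\iint\phi\,f_\eps\nabla\Phi_\eps\ud z\ud t=\iint a_\eps\nabla\Phi_\eps\ud x\ud t\longrightarrow\iint a\,G\ud x\ud t=\iint\phi\,f\,G\ud z\ud t .
\]
Thus $f_\eps\nabla\Phi_\eps\to fG$ in the sense of distributions. The other terms of the kinetic equation are linear in $f_\eps$, and they pass to the limit by Step 2.
\end{ProofOf}

\subsection{Convergence to the Vlasov equation with a smooth kernel}

\begin{ProofOf}{Theorem \ref{cv1}}
Conditions \eqref{A} and \eqref{B} hold with $m=\widehat\sigma_1$, because $|\xi||\widehat\sigma_1|\leq\|\nabla\sigma_1\|_1$ and $\|g_\eps\|_2\leq\|\sigma_1\|_2\|\rho_\eps\|_1$. Since $m^2=\widehat\Sigma$, Proposition~\ref{p:main} gives $G=-\kappa\nabla\Sigma*\rho$. This settles $1<p<\infty$.

Suppose now that $f_{0,\eps}\to f_0$ weakly in $L^1$. The characteristics $X_\eps(t,z)$ issued from $z=(x,v)$ satisfy
\[
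\int|X_\eps(t,z)-x|\,f_{0,\eps}(z)\ud z\leq\int_0^t\!\!\int|v|f_\eps\ud z\ud s\leq Ct .
\]
With $Q_R=\{|x|\leq2R,\ |v|\leq R\}$, Markov's inequality yields
\[
\limsup_{\eps\to0}\ \sup_{t\leq T}\int_{\R^{2d}\setminus Q_R}f_\eps(t)\ud z\leq\int_{|x|>R}f_0\ud z+\frac{CT}R+\frac C{R^2}.
\]
The right hand side also bounds the mass of $f(t)$ outside $Q_R$, and it tends to $0$ as $R\to\infty$. For $\zeta\in L^\infty$ we have $\zeta\mathbf 1_{Q_R}\in L^2$. So the case $p=2$ gives $\int f_\eps\zeta\ud z\to\int f\zeta\ud z$ uniformly on $[0,T]$.
\end{ProofOf}

\subsection{Convergence to the Vlasov--Poisson system}

\begin{ProofOf}{Theorem \ref{cv2}}
We check \eqref{A} with $m(\xi)=1/|\xi|$. In spherical coordinates, the integral in \eqref{sig} equals $2\pi\int_0^\infty\log\frac{1+r}{|1-r|}\frac{\mathrm dr}r=\pi^3$, so $C_3=1/(2\pi^2)$. The function $\mathrm{Si}(s)=\int_0^s\frac{\sin r}r\ud r$ is bounded and tends to $\pi/2$ at infinity. Viewing $\theta$ as a function of the radius and integrating by parts, we find
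\[
|\xi|\,m_\eps(\xi)=\frac2\pi\,\widehat\delta(\sqrt\eps\,\xi)\int_0^\infty\theta(\sqrt\eps\,r)\frac{\sin(r|\xi|)}r\ud r
=-\frac2\pi\,\widehat\delta(\sqrt\eps\,\xi)\int_1^2\theta'(s)\,\mathrm{Si}\Big(\frac{s|\xi|}{\sqrt\eps}\Big)\ud s .
\]
This is bounded uniformly in $\eps$ and $\xi$, and it tends to $1$ for each $\xi\neq0$.

We turn to \eqref{B}. For every $R>0$ we have $\rho_\eps\leq CR^3+R^{-2}\int|v|^2f_\eps\ud v$. Optimizing in $R$ gives $\rho_\eps^{5/3}\leq C\int|v|^2f_\eps\ud v$, and hence $\|\rho_\eps\|_{5/3}\leq CK_\eps^{3/5}$. Now use \eqref{A}, the dual form of Sobolev's inequality $\|\phi\|_6\leq C\|\nabla\phi\|_2$ in $\R^3$, and H\"older's inequality:
\[
\|g_\eps\|_2\leq C\big\||\xi|^{-1}\widehat\rho_\eps\big\|_2\leq C\|\rho_\eps\|_{6/5}\leq C\|\rho_\eps\|_1^{7/12}\|\rho_\eps\|_{5/3}^{5/12}\leq CK_\eps^{1/4}.
\]

Proposition~\ref{p:main} therefore applies, and it gives $\widehat G=-i\kappa\,\xi\,|\xi|^{-2}\widehat\rho$. This is the Fourier transform of $\nabla\bar\Phi$ for $\bar\Phi=-\kappa(4\pi|\cdot|)^{-1}*\rho$.
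\end{ProofOf}

\end{document}
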